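\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{{\overline{X}}}
\newcommand{\V}{{\overline{V}}}
\newcommand{\Z}{{\overline{Z}}}
\newcommand{\W}{{\overline{W}}}
\newcommand{\oD}{{\overline{\Delta}}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\obZ}{{\overline{\mathbf{Z}}}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Var}{Var}

\title{Sharp Rates in the Stochastic Mean-Field Limit\\ with Non-Lipschitz Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study noisy kinetic particle systems whose forces have a Lipschitz constant in position growing like $|v|^p$. Bolley, Ca\~nizo and Carrillo bounded their mean-square distance to the mean-field limit by $CN^{-e^{-Ct}}$, assuming an exponential velocity moment of order $p$ and a square integrable interaction. We obtain the optimal bound $C/N$ with exponential moments of order $p/2$, provided the interaction has a moment of some order greater than two. For $p\le2$ we show by examples that both conditions are sharp, and that the best general bound under the original hypotheses is $N^{-1}e^{C\sqrt{\ln N}}$. In probability, the optimal rate needs no exponential moment. For the Cucker--Smale model, with or without noise, we prove the bound $C/N$ for all initial data of finite kinetic energy.
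\end{abstract}

\section{Introduction}

Individual-based models of flocks and swarms describe each animal by its position and velocity, and let the velocity respond to self-propulsion, to the other members of the group and to random perturbations. Standard examples are the alignment model of Cucker and Smale \cite{CS} and the attraction--repulsion model of \cite{DCBC}. When the number $N$ of individuals is large, the system is replaced by a kinetic equation, and one would like to know the size of the resulting error.

For globally Lipschitz forces, the mean-square distance between a particle and its mean-field counterpart is of order $1/N$, see \cite{Szn}. Alignment forces are not of this kind, since their Lipschitz constant in position grows with the velocity. Without noise, the difficulty can be avoided by taking compactly supported data \cite{CCR,NP}. With noise, the velocities are unbounded at all positive times. This case was treated by Bolley, Ca\~nizo and Carrillo \cite{BCC}, who truncated the large velocities by means of exponential moments. Their rate is $N^{-e^{-Ct}}$, or $N^{-1+\epsilon}$ under a stronger moment condition.

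Exponential moments are also assumed in later work on locally Lipschitz coefficients, such as \cite{Erny}. For the deterministic Cucker--Smale model with unbounded velocities and a bounded Lipschitz weight, Ha and Wang \cite{HW} recently obtained a rate $N^{-\eta_T}$ in Wasserstein distance, assuming that $e^{a|v|}$ is integrable. The optimal pathwise rate is known for superlinear coefficients satisfying one-sided Lipschitz conditions in the whole state variable \cite{SNKR}, for bounded measurable kernels with nondegenerate noise \cite{HRZ}, and for some optimization and sampling algorithms \cite{GHV,Vaes}. For kinetic systems, relative entropy bounds are available for bounded kernels \cite{JW} and for kernels in a Kato class \cite{HZZ}. The hypotheses of these results exclude alignment forces with unbounded velocities.

Our purpose is to determine the rate in the setting of \cite{BCC}, and the moments needed to reach $1/N$. The next two subsections contain the statements, some examples and the origin of the tools we use. Section \ref{sec:limit} proves the general upper bounds. Section \ref{sec:opt} constructs the examples showing their sharpness. Section \ref{sec:CS} deals with the Cucker--Smale model at finite energy.

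\subsection{Main results}

Fix $T>0$ and write $z=(x,v)\in\R^{2d}$. Let $Z^i_0$, $i\ge1$, be independent with law $f_0$, and let $B^i$ be independent Brownian motions in $\R^d$, independent of the initial data. The particles $Z^i=(X^i,V^i)$, $1\le i\le N$, solve
\begin{equation}\label{eq:sys}
dX^i_t=V^i_t\,dt,\qquad dV^i_t=\sqrt2\,dB^i_t-F(Z^i_t)\,dt-\frac1N\sum_{j=1}^NH(Z^i_t-Z^j_t)\,dt .
\end{equation}
We compare them with the independent copies $\Z^i=(\X^i,\V^i)$ of the nonlinear process
\begin{equation}\label{eq:nl}
\begin{cases}
d\X^i_t=\V^i_t\,dt,\qquad d\V^i_t=\sqrt2\,dB^i_t-F(\Z^i_t)\,dt-H*f_t(\Z^i_t)\,dt,\\
\Z^i_0=Z^i_0,\qquad f_t=\law(\Z^i_t),
\end{cases}
\end{equation}
whose law solves $\partial_tf+v\cdot\nabla_xf=\Delta_vf+\nabla_v\cdot((F+H*f)f)$.

The structural assumptions are those of \cite{BCC}. The maps $F,H:\R^{2d}\to\R^d$ are Borel, $H$ is odd, and there are $A,L,p>0$ such that, for $G=F$ and for $G=H$,
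\begin{equation}\label{hyp}
\begin{aligned}
-(v-v')\cdot(G(x,v)-G(x,v'))&\le A|v-v'|^2,\\
|G(x,v)-G(x',v)|&\le L\min\{|x-x'|,1\}(1+|v|^p).
\end{aligned}
\end{equation}
Such maps are locally bounded, because monotone maps defined on all of $\R^d$ are. We shall use the moments
$$
M_r=\sup_{t\le T}\iint|H(z-z')|^r\,df_t(z)\,df_t(z'),\qquad
J(a,q)=\sup_{t\le T}\int e^{a|v|^q}\,df_t(z),
$$
and we measure the error by
$$
\mathcal E_N=\E\Big[\sup_{t\le T}\frac1N\sum_{i=1}^N|Z^i_t-\Z^i_t|^2\Big]\ \ge\ \sup_{t\le T}\E|Z^1_t-\Z^1_t|^2 .
$$
Theorem 1.1 of \cite{BCC} assumes that solutions exist, that $f_t$ has bounded second moments, that $M_2<\infty$, and that $J(a,p)<\infty$ for some $a>0$. It gives $\E|Z^1_t-\Z^1_t|^2\le CN^{-e^{-Ct}}$, and the bound $C_\epsilon N^{-1+\epsilon}$ if $J(a,q)<\infty$ for some $q>p$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $F$ and the odd kernel $H$ satisfy \eqref{hyp}. Assume that \eqref{eq:sys} and \eqref{eq:nl} have solutions on $[0,T]$, with $M_2<\infty$ and $\sup_{t\le T}\int|v|^p\,df_t<\infty$.
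\begin{enumerate}
\item[i)] With no further assumption,
$$
\lim_{m\to\infty}\ \sup_{N\ge1}\ \PP\Big(\sup_{t\le T}|Z^1_t-\Z^1_t|>\frac m{\sqrt N}\Big)=0 .
$$
\item[ii)] If $J(a,q)<\infty$ for some $a>0$ and $q>p/2$, there is $C$ such that, for all $N\ge1$,
\begin{equation}\label{eq:main1}
\mathcal E_N\le\frac CN\exp\big(C(\ln N)^{p/(2q)}\big).
\end{equation}
\item[iii)] If $J(a,p/2)<\infty$ for every $a>0$, and $M_r<\infty$ for some $r>2$, there is $C$ such that, for all $N\ge1$,
\begin{equation}\label{eq:main2}
\mathcal E_N\le\frac CN .
\end{equation}
\end{enumerate}
\end{thm}

The condition on $J$ in \emph{iii)} is weaker than the one in \emph{ii)}, and it implies the condition on $M_r$ when $H$ grows at most polynomially in $v$. For all such kernels, therefore, the hypotheses of \cite[Theorem 1.1]{BCC} already give the rate $1/N$. As usual, \eqref{eq:main2} yields $W_2^2(f^{(k)}_t,f_t^{\otimes k})\le Ck/N$ for the law $f^{(k)}_t$ of $k$ particles, where $W_2$ is the Wasserstein distance. It also yields a mean-square error $O(1/N)$ for the empirical average of any Lipschitz function.

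One may ask whether \eqref{eq:main2} holds with fewer velocity moments, or with $r=2$. The answer to both questions is negative.

\begin{thm}\label{thm:opt}
Let $0<p\le2$ and $T>0$. In each case below there are locally Lipschitz maps $F,H$ and a law $f_0$ which satisfy the standing assumptions of Theorem \ref{thm:main} and have the stated properties.
\begin{enumerate}
\item[i)] Let $\epsilon>0$, and let $\nu$ be any probability measure on $\R$ with a finite moment of order $p$ such that $\int e^{a|u|^{p/2}}d\nu(u)=\infty$ for some $a>0$. The dimension is $d=3$, $H$ is linear, $X^1_0=0$, $V^1_0$ has law $\nu\otimes\mathrm{Unif}[-3,3]\otimes\mathcal N(0,1)$, and for infinitely many $N$
$$
\E|Z^1_T-\Z^1_T|^2\ge N^{-1/2-\epsilon}.
$$
\item[ii)] The dimension is $d=2$, $f_t$ has bounded second moments, $J(a,p)<\infty$ for some $a>0$, and for some $c>0$ and infinitely many $N$
$$
\E|Z^1_T-\Z^1_T|^2\ge\frac1N\exp\big(c\sqrt{\ln N}\big).
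$$
\end{enumerate}
\end{thm}

Part \emph{ii)} matches \eqref{eq:main1} with $q=p$. It identifies, up to the constant in the exponential, the best general rate under the exact hypotheses of \cite{BCC}. In part \emph{i)} one may take $d\nu\propto e^{-|u|^{p/2}}du$, and then $J(a,p/2)<\infty$ for small $a$. Thus in Theorem \ref{thm:main} \emph{iii)} the exponent $p/2$ cannot be lowered, and ``every $a$'' cannot be replaced by ``some $a$''. These lower bounds concern the coupling \eqref{eq:sys}--\eqref{eq:nl}, not the distance between the laws. We prove them only for $p\le2$, which is the range of the existence theorem in \cite{BCC}.

For the Cucker--Smale model, the decay of the gradient of the communication weight makes exponential moments unnecessary.

\begin{thm}\label{thm:CS}
Let $F=0$ and $H(x,v)=w(x)v$, where $w$ is bounded and $C^1$, and $|\nabla w(x)|\le\omega(|x|)$ for some nonincreasing integrable $\omega:[0,\infty)\to[0,\infty)$. Replace $\sqrt2$ in \eqref{eq:sys} and \eqref{eq:nl} by any $\sigma\ge0$, and assume $\int|v|^2df_0<\infty$. Then \eqref{eq:sys} has a unique solution, \eqref{eq:nl} has a unique solution with $\sup_{t\le T}\E|\V^1_t|<\infty$, and there is $C$ such that, for all $N\geq1$,
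$$
\E\Big[\sup_{t\le T}|Z^1_t-\Z^1_t|^2\Big]\le\frac CN .
$$
\end{thm}

\subsection{Examples and comments}

Theorem \ref{thm:CS} covers the weights $w(x)=(1+|x|^2)^{-\gamma}$ for every $\gamma\ge0$. When $w\equiv1$ an explicit computation gives
$$
\E|V^1_t-\V^1_t|^2\ge(1-e^{-t})^2\,\frac{\E|V^1_0-\E V^1_0|^2}N .
$$
Hence the rate $1/N$ in Theorems \ref{thm:main} and \ref{thm:CS} is optimal, and so is the assumption of finite energy.

Theorem \ref{thm:main} applies to the nonlinear alignment kernels $H(x,v)=w(x)|v|^{p-1}v$, for any $p>0$ and any even, nonnegative, bounded Lipschitz $w$. One may add the self-propulsion term $F=(\beta|v|^2-\alpha)v$ of \cite{DCBC}, with $\alpha,\beta>0$. Like its predecessor, the theorem takes the solutions and their moments as given. If, besides \eqref{hyp} and oddness, the hypotheses of the existence result \cite[Theorem 1.2]{BCC} hold, then all the assumptions of part \emph{iii)} are met.

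The proof of Theorem \ref{thm:main} has two ingredients. The first is that a second order equation whose force has Lipschitz constant $K$ in position amplifies errors at rate $\sqrt K$. We exploit this by weighting positions and velocities differently, as was done for Vlasov--Poisson in \cite{LP,Iac}. This already gives \emph{ii)}.

The second ingredient removes the remaining loss. We estimate the fluctuation of the force along the \emph{interacting} system by a change of measure, after which each particle can be treated separately. For bounded kernels this route to pathwise estimates is that of \cite{HRZ}, which builds on the entropy method of Jabin and Wang. See also \cite{Lac} for Girsanov arguments, \cite{HZZ} for the use of concentration in Hilbert spaces, and \cite{NPK} for contiguity of the two systems. The main new point is Lemma \ref{lem:transfer}, which controls the change of measure with only $M_2<\infty$. Its proof borrows the time-dependent exponent of Gross \cite{Gross}. The final splitting along an event of high probability is in the spirit of \cite{GHV,Vaes}.

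\section{Mean-field limit: proof}\label{sec:limit}

In this section we prove Theorem \ref{thm:main}. The positive constants $c,C$ do not depend on $N$ and may change from line to line. We write $\bZ=(Z^1,\dots,Z^N)$, and likewise $\obZ$ and $\bB$. Set
$$
\Delta^i_t=\frac1N\sum_{j=1}^NH(Z^i_t-Z^j_t)-H*f_t(Z^i_t),
$$
with the convention $|\Delta^i_t|=+\infty$ if the convolution does not converge absolutely. Let $\oD^i_t$ be the same function evaluated at $\obZ_t$.

Given $\Z^i_t$, the variables $H(\Z^i_t-\Z^j_t)-H*f_t(\Z^i_t)$, $j\ne i$, are independent and centered. Moreover $H(0)=0$. By orthogonality, and by the Marcinkiewicz--Zygmund inequality for $r>2$,
\begin{equation}\label{eq:lln}
\E|\oD^i_t|^2\le\frac{M_2}N,\qquad \E|\oD^i_t|^r\le\frac{C_rM_r}{N^{r/2}} .
\end{equation}

\subsection{Pathwise stability}

Let $K^i_t=1+|\V^i_t|^p$ and $\lambda_i=\big(\frac1T\int_0^TK^i_t\,dt\big)^{1/2}\ge1$.

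\begin{lem}\label{lem:stab}
There is $C_0$ such that, almost surely, for all $i$ and all $R\ge1$,
\begin{align}
\sup_{t\le T}|Z^i_t-\Z^i_t|&\le e^{C_0\lambda_i}\int_0^T|\Delta^i_t|\,dt,\label{eq:stab1}\\
\sup_{t\le T}\frac1N\sum_i|Z^i_t-\Z^i_t|^2&\le\frac{e^{C_0R}}N\sum_i\int_0^T\Big(|\oD^i_t|^2+(K^i_t)^2\1_{K^i_t>R^2}\Big)dt .\label{eq:stab2}
\end{align}
\end{lem}

\begin{proof}
The differences $x^i=X^i-\X^i$ and $v^i=V^i-\V^i$ are absolutely continuous and vanish at $t=0$. Inserting $G(x,v')$ and using \eqref{hyp}, we have for $G\in\{F,H\}$
\begin{equation}\label{eq:onesided}
-(v-v')\cdot(G(z)-G(z'))\le A|v-v'|^2+L|v-v'|\min\{|x-x'|,1\}(1+|v'|^p).
\end{equation}

For \eqref{eq:stab1} we may assume that the right-hand side is finite. Then, for almost every $t$,
$$
\dot v^i=-\big[(F+H*f_t)(Z^i)-(F+H*f_t)(\Z^i)\big]-\Delta^i .
$$
Apply \eqref{eq:onesided} to $F$, and to $H$ at the points $Z^i-y$ and $\Z^i-y$, and integrate against $df_t(y)$. Since the moment of order $p$ is bounded,
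$$
\frac d{dt}|v^i|\le2A|v^i|+CK^i|x^i|+|\Delta^i|.
$$
Hence $u=\lambda_i|x^i|+|v^i|$ satisfies $u'\le(\lambda_i+2A+CK^i/\lambda_i)u+|\Delta^i|$. The coefficient of $u$ has integral at most $C\lambda_i$ over $[0,T]$, so Gronwall's lemma gives \eqref{eq:stab1}.

For \eqref{eq:stab2} write $\|v\|^2=\frac1N\sum_i|v^i|^2$, and similarly for other families indexed by $i$. Because $H$ is odd, we can symmetrize as in \cite{BCC}:
\begin{align*}
\frac12\frac d{dt}\|v\|^2={}&-\frac1N\sum_iv^i\cdot\big(F(Z^i)-F(\Z^i)+\oD^i\big)\\
&-\frac1{2N^2}\sum_{i,j}(v^i-v^j)\cdot\big(H(Z^i-Z^j)-H(\Z^i-\Z^j)\big).
\end{align*}
With $k^i=K^i\1_{K^i>R^2}$ we have $\min\{|x^i|,1\}K^i\le R^2|x^i|+k^i$ and
$$
\min\{|x^i-x^j|,1\}(1+|\V^i-\V^j|^p)\le C\big(R^2|x^i|+R^2|x^j|+k^i+k^j\big).
$$
By \eqref{eq:onesided} and the Cauchy--Schwarz inequality,
$$
\frac d{dt}\|v\|^2\le C\|v\|\big(\|v\|+R^2\|x\|+\|k\|+\|\oD\|\big).
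$$
Therefore $u=R^2\|x\|^2+\|v\|^2$ satisfies $u'\le CRu+\|k\|^2+\|\oD\|^2$, and \eqref{eq:stab2} follows.
\end{proof}

We record a consequence of the last computation. Let $\mathcal C$ be the Polish space of continuous paths $\mathbf z=(x^i,v^i)_{i\le N}$ on $[0,T]$ with $\dot x^i=v^i$. Define a Borel map $\Gamma(\mathbf z)=(\mathbf z_0,(\beta^i)_{i\le N})$ on $\mathcal C$ by
$$
\sqrt2\,\beta^i_t=v^i_t-v^i_0+\int_0^t\Big(F(z^i_s)+\frac1N\sum_jH(z^i_s-z^j_s)\Big)ds .
$$
System \eqref{eq:sys} says that $\Gamma(\bZ)=(\bZ_0,\bB)$. If two paths have the same image, the proof of \eqref{eq:stab2} applies to them without the term $\oD$, and with $k=0$ for large $R$. So $\Gamma$ is injective. By the Lusin--Souslin theorem it maps Borel sets to Borel sets. It also follows that the solution of \eqref{eq:sys} is unique and that the pairs $(Z^i,\Z^i)$ are exchangeable.

\subsection{From independent to interacting particles}

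Let $s_t=\sum_i|\oD^i_t|^2$ and
$$
\varepsilon_N=N^{-1/4}+\int_0^T\!\!\iint\big(|H|^2\1_{|H|>N^{1/8}}\big)(z-z')\,df_t(z)\,df_t(z')\,dt .
$$
Then $\varepsilon_N\to0$ by dominated convergence, and $\varepsilon_N\le CN^{-c}$ if $M_r<\infty$ for some $r>2$. The variable $s_t$ is only known to be integrable, but it is exponentially integrable up to a small error.

\begin{lem}\label{lem:split}
There is $\kappa>0$, independent of $N$, and there are nonnegative measurable processes $s',s''$ such that
$$
s_t\le s'_t+s''_t,\qquad\sup_{t\le T}\E e^{\kappa s'_t}\le C,\qquad\int_0^T\E s''_t\,dt\le C\varepsilon_N .
$$
\end{lem}

\begin{proof}
Fix $t$ and write $f=f_t$, $Y_j=\Z^j_t$ and $\ell=N^{1/8}$. Split $H=H'+H''$ with $H'=H\1_{|H|\le\ell}$. By the argument for \eqref{eq:lln}, the analogue $s_t[H'']$ of $s_t$ for the kernel $H''$ has mean at most $\iint|H''(z-z')|^2df\,df$. Put
$$
h(z,y)=H'(z-y)-H'*f(z),\qquad g(z)=\frac1{\sqrt N}\sum_jh(z,Y_j),
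$$
so that $|h|\le2\ell$. With $\|\cdot\|$ now denoting the norm of $L^2(f;\R^d)$,
$$
s_t\le2\|g\|^2+2|Q|+2s_t[H''],\qquad Q=\frac1N\sum_i|g(Y_i)|^2-\|g\|^2 .
$$

We have $Q=N^{-2}\sum_{i,j,k}\varphi(Y_i,Y_j,Y_k)$, where
$$
\varphi(z,y,y')=h(z,y)\cdot h(z,y')-\int h(z',y)\cdot h(z',y')\,df(z').
$$
This function is bounded by $8\ell^2$ and has zero $f$-mean in each of its three variables. In the expansion of $\E Q^2$, a term vanishes whenever one of its six indices differs from the other five. At most $CN^3$ terms remain, so $\E|Q|\le C\ell^2N^{-1/2}=CN^{-1/4}$.

For $g$ we use Bernstein's inequality in a separable Hilbert space \cite{PS}: if $\xi_1,\dots,\xi_N$ are independent and centered, with $\|\xi_j\|\le b$ and $\E\|\xi_j\|^2\le M$, then
$$
\PP\Big(\Big\|\sum_j\xi_j\Big\|\ge y\Big)\le2\exp\Big(-\frac{y^2}{2(NM+by)}\Big),\qquad y>0.
$$
Taking $\xi_j=h(\cdot,Y_j)$, $b=2\ell$ and $M=M_2$, we get $\PP(\|g\|\ge u)\le2e^{-u^2/(2M_2+4)}$ for $0<u\le N^{3/8}$. Hence $s'_t=2\|g\|^2\1_{\|g\|\le N^{3/8}}$ has the required exponential moment. Since $\|g\|^2\le4\ell^2N$, we also have
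$$
\E\big[\|g\|^2\1_{\|g\|>N^{3/8}}\big]\le8N^{5/4}e^{-cN^{3/4}}\le CN^{-1/4}.
$$
It remains to set $s''_t=2\|g\|^2\1_{\|g\|>N^{3/8}}+2|Q|+2s_t[H'']$.
\end{proof}

We deduce that events which are rare for the independent particles are rare for the interacting ones.

\begin{lem}\label{lem:transfer}
There are $C,\theta>0$ such that, for all $N$ and all Borel sets $E\subset\mathcal C$,
$$
\PP(\bZ\in E)\le C\big(\PP(\obZ\in E)+\varepsilon_N^{1/2}\big)^\theta .
$$
\end{lem}

\begin{proof}
{\it Step 1.- A bound on the stopped density:} Let
$$
D_t=\exp\Big(-\frac1{\sqrt2}\sum_i\int_0^t\oD^i_u\cdot dB^i_u-\frac14\int_0^ts_u\,du\Big),\qquad
\tau=\inf\{t\le T:D_t\ge1+\varepsilon_N^{-1/2}\},
$$
with $\inf\emptyset=\infty$. Then $D_{t\wedge\tau}$ is a bounded martingale of mean one, and $\PP(\tau\le T)\le\varepsilon_N^{1/2}$.

Put $U_t=1+D_{t\wedge\tau}$, $\gamma=2/\kappa$ and $\alpha(t)=1+e^{-\gamma t}\in(1,2]$. By It\^o's formula the drift of $U_t^{\alpha(t)}$ is
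$$
\alpha'U^\alpha\ln U+\frac{\alpha(\alpha-1)}4U^{\alpha-2}D^2s\,\1_{t<\tau}
\le(\alpha-1)U^\alpha\Big(\frac{s'}2-\gamma\ln U\Big)+U^2s''.
$$
The first term on the right is nonpositive unless $U^2\le e^{s'/\gamma}$. It is therefore at most $s'e^{\kappa s'/2}\le Ce^{\kappa s'}$. The second term is at most $C\varepsilon_N^{-1}s''$. The stochastic integral has mean zero, because $U$ is bounded and $\E\int_0^Ts_t\,dt<\infty$. By Lemma \ref{lem:split},
\begin{equation}\label{eq:density}
\E D_{T\wedge\tau}^{\alpha(T)}\le\E U_T^{\alpha(T)}\le C .
\end{equation}

{\it Step 2.- Change of measure:} Let $d\widetilde\PP=D_{T\wedge\tau}\,d\PP$ and $\widetilde B^i_t=B^i_t+\frac1{\sqrt2}\int_0^{t\wedge\tau}\oD^i_u\,du$. By Girsanov's theorem, $(\bZ_0,\widetilde\bB)$ has under $\widetilde\PP$ the law that $(\bZ_0,\bB)$ has under $\PP$. On $\{\tau>T\}$, equation \eqref{eq:nl} can be rewritten as $\Gamma(\obZ)=(\bZ_0,\widetilde\bB)$. Since $\Gamma$ is injective,
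$$
\PP(\bZ\notin E)=\PP\big((\bZ_0,\bB)\in\Gamma(E^c)\big)=\widetilde\PP\big((\bZ_0,\widetilde\bB)\in\Gamma(E^c)\big)\ge\widetilde\PP(\obZ\notin E,\ \tau>T).
$$
Thus $\PP(\bZ\in E)\le\widetilde\PP(\obZ\in E\text{ or }\tau\le T)$. H\"older's inequality and \eqref{eq:density} give the result with $\theta=1-1/\alpha(T)$.
\end{proof}

\subsection{The rates of convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\xi_i=\big(N\int_0^T|\Delta^i_t|^2dt\big)^{1/2}$ and $S_r=\frac1N\sum_i\xi_i^r$ for $r\ge2$. These are Borel functions of $\bZ$ with values in $[0,\infty]$. We denote by $\overline\xi_i$ and $\overline S_r$ their values at $\obZ$.

\medskip
{\it Step 1.- Proof of i):} By \eqref{eq:stab1},
$$
\sqrt N\sup_{t\le T}|Z^1_t-\Z^1_t|\le\sqrt T\,e^{C_0\lambda_1}\xi_1 .
$$
The variable $\lambda_1$ is finite and does not depend on $N$. By \eqref{eq:lln}, $\E\overline\xi_1^{\,2}\le TM_2$, so Lemma \ref{lem:transfer} gives $\limsup_N\PP(\xi_1>m)\le Cm^{-2\theta}$. This proves \emph{i)} with $\limsup_N$ in place of $\sup_N$. The two statements are equivalent, since for each $N$ the error is almost surely finite.

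\medskip
{\it Step 2.- Proof of ii):} The moment assumption implies
$$
\E\big[(K^1_t)^2\1_{K^1_t>R^2}\big]\le Ce^{-cR^{2q/p}}.
$$
By \eqref{eq:stab2} and \eqref{eq:lln}, $\mathcal E_N\le Ce^{C_0R}(N^{-1}+e^{-cR^{2q/p}})$. The choice $R=1+(c^{-1}\ln N)^{p/(2q)}$ gives \eqref{eq:main1}.

\medskip
{\it Step 3.- A good event:} From now on we work under the assumptions of \emph{iii)}. We have $\overline S_2=\int_0^Ts_t\,dt$. By Lemma \ref{lem:split} and the inequalities of Jensen and Markov,
$$
\PP(\overline S_2>m)\le\PP\Big(\int_0^Ts'_t\,dt>m-1\Big)+\PP\Big(\int_0^Ts''_t\,dt>1\Big)\le Ce^{-\kappa m/T}+C\varepsilon_N .
$$
Also $\E\overline S_r\le C$ by \eqref{eq:lln}. As $\varepsilon_N$ now decays like a power of $N$, Lemma \ref{lem:transfer} provides $c_1>0$ such that, for all $m>0$,
$$
\PP(S_2>m)\le C(e^{-c_1m}+N^{-c_1}),\qquad\PP(S_r>m)\le C(m^{-c_1}+N^{-c_1}).
$$
For the event $\G=\{S_2\le\ln N,\ S_r\le N\}$ it follows that, for all $m>0$,
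\begin{equation}\label{eq:good}
\PP(\G^c)\le CN^{-c_1},\qquad\PP(\G,\,S_2>m)\le Ce^{-c_1m},\qquad\PP(\G,\,S_r>m)\le Cm^{-c_1}.
\end{equation}

\medskip
{\it Step 4.- Estimate on $\G$:} For $a\ge1$ the function $k\mapsto e^{a\sqrt k}$ is convex on $[1,\infty)$. Hence
$$
\E e^{a\lambda_i}\le\frac1T\int_0^T\E e^{a\sqrt{K^i_t}}\,dt\le e^aJ(a,p/2),
$$
and $A_i=e^{2C_0\lambda_i}$ has moments of all orders. Fix $0<\beta<\min\{c_1/3,2/r\}$ and let $\mu=(r/2-1)\beta$. By \eqref{eq:stab1} and H\"older's inequality in the index $i$,
$$
\sup_{t\le T}\frac1N\sum_i|Z^i_t-\Z^i_t|^2\le\frac TN\cdot\frac1N\sum_iA_i\xi_i^2\le\frac TN\Big(\frac1N\sum_iA_i^{1/\mu}\Big)^\mu S_2^{1-r\beta/2}S_r^\beta .
$$
Restricted to $\G$, each of the three random factors is bounded in $L^3$ uniformly in $N$. For the first this is Jensen's inequality, and for the other two it is \eqref{eq:good}. So $\G$ contributes at most $C/N$ to $\mathcal E_N$.

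\medskip
{\it Step 5.- Estimate on $\G^c$:} With $c_2=c_1(1-2/r)$ we have
$$
\E[\overline S_2\1_{\G^c}]\le(\E\overline S_r)^{2/r}\,\PP(\G^c)^{1-2/r}\le CN^{-c_2}.
$$
Moreover $\E[(K^1_t)^2\1_{K^1_t>R^2}]\le C_ae^{-aR}$ for every $a>0$. By \eqref{eq:stab2}, the contribution of $\G^c$ to $\mathcal E_N$ is at most
$$
e^{C_0R}\big(CN^{-1-c_2}+C_aTe^{-aR}\big).
$$
Take $R=1+(c_2/C_0)\ln N$ and $a=C_0(1+1/c_2)$. Both terms are then $O(1/N)$, which proves \eqref{eq:main2}.
\end{proof}

\section{Optimality of the moment conditions}\label{sec:opt}

We now prove Theorem \ref{thm:opt}. In both examples, a large first component of the velocity switches on an unstable equilibrium in the second coordinate. This instability amplifies the sampling error of the interaction. In this section, subscripts on $x$, $v$, $V$ and $B$ denote coordinates.

\subsection{An amplification lemma}

For $\lambda\ge1$ let $\phi_\lambda(y)=\lambda\max\{-8,\min\{\lambda y,8\}\}$. This function is nondecreasing and equals $\lambda^2y$ for $|y|\le8/\lambda$.

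\begin{lem}\label{lem:amp}
Let $\lambda T\ge3$ and $\delta>0$. Let $M,g$ be continuous functions on $[0,T]$ with $M(0)=0$, $|M|\le1$ and $g(t)\ge\delta t$. Let $\zeta$ be uniform on $[-3,3]$, and let $\overline y,y$ start from $0$ and solve
$$
\overline y'(t)=\zeta+M(t)+\int_0^t\phi_\lambda(\overline y)\,ds,\qquad
y'(t)=\zeta+M(t)+\int_0^t(\phi_\lambda(y)+g)\,ds .
$$
Then $\E|y(T)-\overline y(T)|^2\ge\frac1{48}\lambda^{-6}\min\{e^{-\lambda T},\delta^2e^{\lambda T}\}$.
\end{lem}

\begin{proof}
Let $u$ solve the first equation with $\lambda^2u$ in place of $\phi_\lambda(u)$, and put $u_\pm=u'\pm\lambda u$. Then
\begin{gather*}
u_-(t)=e^{-\lambda t}\zeta+\int_0^te^{-\lambda(t-s)}dM(s),\qquad
u_+(T)=e^{\lambda T}\Big(\zeta+\int_0^Te^{-\lambda s}dM(s)\Big),\\
u_+(t)=e^{-\lambda(T-t)}u_+(T)-\int_t^Te^{-\lambda(s-t)}dM(s).
\end{gather*}
The three integrals are defined by integration by parts, and each is at most $2$ in absolute value. Thus the event $\{|u_+(T)|\le1\}$ has probability $e^{-\lambda T}/3$. On this event $|u_+|\le3$ and $|u_-|\le5$, so that $|u|\le4/\lambda$ and $\overline y=u$ on $[0,T]$.

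The difference $D=y-\overline y$ has zero initial data and solves $D''=k(t)D+g$ for some $k$ with $0\le k\le\lambda^2$. It is therefore nonnegative and nondecreasing. On the above event, either $D(T)\ge4/\lambda$, or $D''=\lambda^2D+g$ throughout $[0,T]$. In the second case
$$
D(T)\ge\delta\lambda^{-3}(\sinh\lambda T-\lambda T)\ge\tfrac14\delta\lambda^{-3}e^{\lambda T}.
$$
The claim follows.
\end{proof}

Fix a Lipschitz function $\chi:\R\to[0,1]$ supported in $[1/2,3/2]$ and equal to $1$ on $[3/4,5/4]$. Given $\Lambda\ge1$ and a sequence with $R_1\ge100$ and $R_{k+1}\ge100R_k$, define
$$
\lambda_k=\Lambda R_k^{p/2},\qquad\Phi(x_2,v_1)=\sum_k\chi(v_1/R_k)\,\phi_{\lambda_k}(x_2).
$$
The terms have disjoint supports. Hence $|\Phi|\le C|v_1|^{p/2}$ and $|\partial_{x_2}\Phi|\le C|v_1|^p$. Since $p\le2$, we also have $|\partial_{v_1}\Phi|\le C$. In particular $\Phi$ is globally Lipschitz in $v$ and satisfies the second inequality in \eqref{hyp}.

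\subsection{The velocity moments}

\begin{proof}[Proof of Theorem \ref{thm:opt} i)]
After a reflection we may assume $\int_0^\infty e^{au^{p/2}}d\nu=\infty$. Then $\nu([n,n+1])\ge e^{-2an^{p/2}}$ for infinitely many integers $n>0$, since otherwise the integral would converge. Choose the $R_k$ among these integers, take $\Lambda>\max\{1,a/(\epsilon T)\}$, and set
$$
F(x,v)=(0,-\Phi(x_2,v_1)-v_3,0),\qquad H(x,v)=(0,v_3,0).
$$
These maps satisfy \eqref{hyp}. The first and third velocity components have no drift, and they coincide in the two systems. The second components solve
$$
d\V^i_2=\sqrt2\,dB^i_2+\Phi(\X^i_2,V^i_1)\,dt,\qquad
dV^i_2=\sqrt2\,dB^i_2+\big(\Phi(X^i_2,V^i_1)+g(t)\big)dt,
$$
where $g=\frac1N\sum_jV^j_3$. So both systems have global solutions, and
$$
|\V^1(t)|\le C\big(1+|V^1(0)|+\sup_{[0,T]}|B^1|\big).
$$
This gives the standing assumptions, and also the assertion on $J(a,p/2)$ made after the theorem.

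Let $N=\lfloor e^{2\lambda_kT}\rfloor$ with $k$ large, and consider the event
$$
\Big\{V^1_1(0)\in[R_k,R_k+1],\quad\sqrt2\sup_{[0,T]}\big(|B^1_1|+|B^1_2|\big)\le1,\quad\inf_{[0,T]}\sqrt N g\ge T\Big\}.
$$
The three conditions are independent. The law of $\sqrt Ng$ is that of $V^1_3$, whatever $N$ is. So the event has probability at least $ce^{-2a\lambda_k/\Lambda}$.

On this event $\Phi(\cdot,V^1_1)=\phi_{\lambda_k}$. Condition on all the data except $\zeta=V^1_2(0)$, and apply Lemma \ref{lem:amp} with $M=\sqrt2B^1_2$ and $\delta=N^{-1/2}\ge e^{-\lambda_kT}$. We obtain, for large $k$,
$$
\E|Z^1_T-\Z^1_T|^2\ge c\lambda_k^{-6}e^{-\lambda_kT-2a\lambda_k/\Lambda}\ge N^{-1/2-\epsilon}.
$$
\end{proof}

\subsection{The moments of the interaction}

\begin{proof}[Proof of Theorem \ref{thm:opt} ii)]
We use pairs of rare populations, with velocities near $\pm R_k$, which interact strongly with each other.

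\medskip
{\it Step 1.- The coefficients:} Let $\beta=2\sqrt2\sup_{[0,T]}|B_1|$, where $B$ is the Brownian motion driving a given particle. Fix $\mu>0$ such that $\PP(\beta>R/10)\le Ce^{-4\mu R^2}$ for all $R>0$, and put
$$
\epsilon_k=e^{-\mu R_k^p},\qquad h_k=\frac1{k\epsilon_k}.
$$
Choose the $R_k$ growing so fast that, in addition, $\epsilon_1\le1/4$, $\epsilon_{k+1}\le\epsilon_k^4$ and $h_k\le\ln R_{k+1}$. Then $h_k$ increases, $k\le\ln R_k$, and $\PP(\beta>R_k/10)\le C\epsilon_k^4$.

Let $\psi$ be the odd, continuous, nondecreasing function which vanishes on $[0,1.4R_1]$, equals $h_k$ on $[1.6R_k,1.4R_{k+1}]$, and is affine on each $[1.4R_k,1.6R_k]$. Take $\Lambda=1$ and
$$
F=\big(0,-\Phi(x_2,v_1)-\Psi(v_1)\big),\qquad H=(\psi(v_1),0),\qquad\Psi(u)=\sum_k\chi\Big(\frac u{R_k}\Big)\Big(\frac u{R_k}-1\Big).
$$
Since $\Psi$ is bounded and Lipschitz, \eqref{hyp} holds.

Initial positions are $0$, and the two initial velocity components are independent. The second is uniform on $[-3,3]$. The first takes each of the values $\pm R_k$ with probability $\epsilon_k$, and is $0$ otherwise. We write $W=V_1$ and $\W=\V_1$. These components solve closed one-dimensional equations.

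\medskip
{\it Step 2.- Existence and moments:} The particle system does not explode, because $\sum_{i,j}u^i\psi(u^i-u^j)\ge0$ for $u\in\R^N$ and $F$ has linear growth.

Let $Y=|W_0|+\beta$, and let primes denote independent copies. The inequality $Y+Y'>1.4R_k$ forces one of three things: $|W_0|=|W_0'|=R_k$, or $\max\{|W_0|,|W'_0|\}\ge R_{k+1}$, or $\max\{\beta,\beta'\}>R_k/10$. It thus has probability at most $C\epsilon_k^2$, and
\begin{equation}\label{eq:psi}
\E\,\psi(Y+Y')^2\le C\sum_kh_k^2\epsilon_k^2<\infty .
\end{equation}

Let $\psi_n$ be $\psi$ truncated at $\pm n$, which is bounded and Lipschitz. The corresponding nonlinear process $W^{(n)}$ exists and is unique \cite{Szn}, so its law is symmetric. Its drift is then odd and nonincreasing. Considering the last zero of $W^{(n)}$ before time $t$, if there is one, we find $|W^{(n)}_t|\le Y$.

For $D=W^{(n)}-W^{(m)}$, symmetrization and the monotonicity of $\psi$ give
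$$
\frac d{dt}\E D_t^2\le4\|D_t\|_{L^2}\,\big\|\big(\psi(Y+Y')-\min\{n,m\}\big)_+\big\|_{L^2}.
$$
By \eqref{eq:psi} the sequence is Cauchy in $L^2$, uniformly in $t$, and the drifts converge by dominated convergence. The limit $\W$ solves the nonlinear equation and satisfies $|\W_t|\le Y$. The second coordinate then solves a locally Lipschitz equation with drift bounded by $C(1+Y)$.

Now $M_2<\infty$ by \eqref{eq:psi}. Since $\E e^{aY^p}<\infty$ for small $a$, the second moments are bounded and $J(a,p)<\infty$ for some $a>0$.

\medskip
{\it Step 3.- The mean field near $R_k$:} Let $k$ be large. Call a particle \emph{regular} if $|W_0|\le R_k$ and $\beta\le R_k/10$. This fails with probability at most $C\epsilon_k^4$. For $|u|\le1.1R_k$, irregular particles contribute to $b_t(u)=\E\psi(u-\W_t)$ at most
$$
Ch_k\epsilon_k^4+\sum_{l>k}h_l\,\PP(Y>1.3R_l)\le C\epsilon_k^3
$$
in absolute value. A regular particle has $|\W_t|\le1.1R_k$, and even $|\W_t|\le0.11R_k$ unless $|W_0|=R_k$. Therefore
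$$
|b_t(u)|\le h_{k-1}+2\epsilon_kh_k+C\epsilon_k^3\le C\ln R_k\qquad\text{for }|u|\le1.1R_k .
$$
It follows that regular particles satisfy $|\W_t-W_0|\le\beta/2+C\ln R_k<R_k/10$.

Suppose now that $|u-R_k|\le R_k/10$ and $|u'-W_0|\le R_k/10$. By the definition of $\psi$,
\begin{equation}\label{eq:cases}
\begin{cases}
\psi(u-u')=h_k&\text{if }W_0=-R_k,\\
\psi(u-u')=h_{k-1}&\text{if }|W_0|\le R_{k-1},\\
|\psi(u-u')|\le h_{k-1}&\text{if }W_0=R_k .
\end{cases}
\end{equation}
Consequently
\begin{equation}\label{eq:field}
b_t(u)=h_k\epsilon_k+h_{k-1}+O(\epsilon_k\ln R_k)\qquad\text{for }|u-R_k|\le R_k/10 .
\end{equation}

\medskip
{\it Step 4.- The particle system:} Take $N=\lfloor\epsilon_k^{-2}\rfloor$, and let $n_\pm$ be the number of indices $2\le j\le N$ with $W^j_0=\pm R_k$. Consider the independent events
\begin{align*}
\mathcal A&=\big\{\text{particles }2,\dots,N\text{ are regular},\ n_+\le2N\epsilon_k,\ n_-\le N\epsilon_k-\sqrt{N\epsilon_k}\big\},\\
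\mathcal B&=\big\{W^1_0=R_k,\ \sqrt2\sup\nolimits_{[0,T]}|B^1|\le1/2\big\}.
\end{align*}
We have $\PP(\mathcal B)=c\epsilon_k$. Since $N\epsilon_k^4\to0$ and $N\epsilon_k\to\infty$, the central limit theorem for binomial laws gives $\PP(\mathcal A)\ge c$ for large $k$.

We work on $\mathcal A\cap\mathcal B$. Until some $W^j$ has moved by $R_k/10$, we have $|W^i-W^j|\le1.4R_k$ except for pairs starting at $R_k$ and $-R_k$. Each force is then at most $h_{k-1}+3\epsilon_kh_k\le C\ln R_k$, while the noise contributes at most $R_k/20$ to each displacement. So for large $k$ no $W^j$ moves by $R_k/10$ before time $T$. By \eqref{eq:cases},
$$
\frac1N\sum_j\psi(W^1_t-W^j_t)=h_k\frac{n_-}N+h_{k-1}+O(\epsilon_k\ln R_k).
$$
Subtracting this from \eqref{eq:field} gives
$$
\frac d{dt}(W^1_t-\W^1_t)\ge h_k\sqrt{\frac{\epsilon_k}N}-C\epsilon_k\ln R_k\ge\frac{\sqrt{\epsilon_k}}{2k}.
$$

The second coordinates of $X^1$ and $\X^1$ now solve the equations of Lemma \ref{lem:amp}, with $\lambda=\lambda_k$, $\zeta=V^1_2(0)$ and
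$$
M(t)=\sqrt2B^1_2(t)+\int_0^t\Big(\frac{\W^1_s}{R_k}-1\Big)ds,\qquad g(t)=\frac{W^1_t-\W^1_t}{R_k},\qquad\delta=\frac{\sqrt{\epsilon_k}}{2kR_k}.
$$
Here $|M|\le1/2+C(\ln R_k)/R_k\le1$, and $M$, $g$, $\mathcal A$, $\mathcal B$ do not depend on $\zeta$. Since $\epsilon_k=e^{-\mu\lambda_k^2}$, we have $\delta e^{\lambda_kT}\le1$ for large $k$. The lemma yields
$$
\E|Z^1_T-\Z^1_T|^2\ge c\,\epsilon_k\lambda_k^{-6}\delta^2e^{\lambda_kT}\ge\frac1Ne^{\lambda_kT/2}
$$
for large $k$. Finally $\lambda_k\ge\sqrt{(\ln N)/(2\mu)}$, which completes the proof.
\end{proof}

\section{The Cucker--Smale model with finite energy}\label{sec:CS}

This section proves Theorem \ref{thm:CS}. The argument is independent of Section \ref{sec:limit} and makes no use of the noise. A particle much faster than another moves past it almost in a straight line. The large Lipschitz constant of their interaction is then offset by the short duration of the encounter. Integration along nearly straight trajectories is a familiar device for the Vlasov--Poisson system \cite{Pfa}.

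We keep the notation $\oD^i_t$, and set
\begin{gather*}
b_i=1+\sup_{t\le T}|B^i_t|,\qquad\eta_i=b_i+|V^i_0|,\qquad m=\frac1N\sum_j\eta_j,\\
u_i(t)=\sup_{s\le t}|V^i_s-\V^i_s|,\qquad\rho_i=\int_0^T|\oD^i_t|\,dt .
\end{gather*}

\subsection{Existence and bounds on the velocities}

The drift of \eqref{eq:sys} is locally Lipschitz with linear growth, so this system has a unique global solution.

For \eqref{eq:nl} we drop the index $i$. Let $Z^{(n)}$ solve the equation in which $f_t$ is replaced by the law of $Z^{(n)}_{(t-1/n)_+}$. It is constructed successively on intervals of length $1/n$. Gronwall's lemma gives first $\sup_t\E|V^{(n)}_t|\le C$, and then $\sup_t|V^{(n)}_t|\le C\eta$. Hence $X^{(n)}$ and $V^{(n)}-\sigma B$ are $C\eta$-Lipschitz in time.

The laws of $(Z^{(n)},B)$ are therefore tight, and the velocities are uniformly integrable. Since $H$ is continuous and $|H|\le C|v|$, any limit point satisfies the integral form of \eqref{eq:nl}. The resulting drift $H*f_t$ is locally Lipschitz with linear growth, uniformly in $t$. So the limit is a nonanticipating function of $(Z_0,B)$, that is, a strong solution.

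From now on $\Z$ is any solution with $\sup_t\E|\V_t|<\infty$. Averaging \eqref{eq:sys} over $i$ and using Gronwall's lemma gives $\frac1N\sum_j|V^j_t|\le Cm$. Thus
$$
dV^i=(-a^i_tV^i+c^i_t)\,dt+\sigma\,dB^i,\qquad|a^i_t|\le\|w\|_\infty,\quad|c^i_t|\le Cm .
$$
The process $\V^i$ solves an equation of the same form with $|c^i_t|\le C$. By variation of constants there are scalars $\alpha^i_t,\overline\alpha^i_t\in[1/C,C]$ such that
\begin{equation}\label{eq:straight}
|V^i_t-\alpha^i_tV^i_0|\le C(m+b_i),\qquad|\V^i_t-\overline\alpha^i_tV^i_0|\le Cb_i .
\end{equation}

\subsection{Estimate for a pair of particles}

Let
$$
I_{ij}(t)=\int_0^t|H(Z^i_s-Z^j_s)-H(\Z^i_s-\Z^j_s)|\,ds,
$$
so that
\begin{equation}\label{eq:u}
u_i(t)\le\rho_i+\frac1N\sum_jI_{ij}(t).
\end{equation}
The point of the next lemma is that $|V^i_0|$ enters the bounds only through the average $m$.

\begin{lem}\label{lem:pair}
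With $P_{ij}=m+b_i+\eta_j$, we have for all $t\le T$
\begin{align}
I_{ij}(t)&\le CP_{ij}\int_0^t(u_i+u_j)\,ds,\label{eq:pairA}\\
I_{ij}(t)&\le C\int_0^tu_i\,ds+CP_{ij}.\label{eq:pairB}
\end{align}
\end{lem}

\begin{proof}
For $\theta\in[0,1]$ let $Y^\theta=\theta(X^i-X^j)+(1-\theta)(\X^i-\X^j)$. For $s\le t$ we have $|Y^1_s-Y^0_s|\le\int_0^t(u_i+u_j)$. Hence
$$
I_{ij}(t)\le(\|w\|_\infty+k_{ij})\int_0^t(u_i+u_j)\,ds,\qquad
k_{ij}=\int_0^1\!\!\int_0^T|\nabla w(Y^\theta_s)|\,|\V^i_s-\V^j_s|\,ds\,d\theta .
$$
By \eqref{eq:straight}, $|\dot Y^\theta-(\theta\alpha^i+(1-\theta)\overline\alpha^i)V^i_0|\le CP_{ij}$.

Suppose first that $|V^i_0|\ge C_1P_{ij}$, with $C_1$ a large constant, and let $e=V^i_0/|V^i_0|$. Then $e\cdot\dot Y^\theta\ge c|V^i_0|$ and $|\V^i-\V^j|\le C|V^i_0|$ on $[0,T]$. As $|\nabla w(Y)|\le\omega(|e\cdot Y|)$, the change of variable $y=e\cdot Y^\theta_s$ gives
$$
k_{ij}\le C\int_\R\omega(|y|)\,dy\le C .
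$$
This implies \eqref{eq:pairA}. It also implies \eqref{eq:pairB}, because $u_j\le C(m+\eta_j)$.

If $|V^i_0|<C_1P_{ij}$, the four velocities involved are bounded by $CP_{ij}$. Then both $k_{ij}$ and $I_{ij}$ are at most $CP_{ij}$, and the two bounds hold again.
\end{proof}

\subsection{Rate of convergence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:CS}]
{\it Step 1.- Two bounds on $u_i$:} Using \eqref{eq:pairB} for all $j$ in \eqref{eq:u}, and then Gronwall's lemma, we find
\begin{equation}\label{eq:crude}
u_i(T)\le C(\rho_i+m+b_i).
\end{equation}
In particular we may assume $N\ge2$. For a finer bound, set
$$
\zeta=\frac1N\sum_j\eta_j\1_{\eta_j>\sqrt N},\qquad U(t)=\frac1N\sum_j\eta_j\1_{\eta_j\le\sqrt N}\,u_j(t).
$$
Suppose that $m\le\E m+1$, so that $P_{ij}\le Cb_i\eta_j$. We use \eqref{eq:pairA} when $\eta_j\le\sqrt N$ and \eqref{eq:pairB} otherwise. This gives
$$
u_i(t)\le\rho_i+Cb_i\Big(\zeta+\int_0^t(u_i+U)\,ds\Big).
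$$
By Gronwall's lemma there is a constant $C_2\ge1$ such that, with $g_i=e^{C_2b_i}$,
\begin{equation}\label{eq:fine}
u_i(t)\le g_i\Big(\rho_i+\zeta+\int_0^tU\,ds\Big).
\end{equation}

\medskip
{\it Step 2.- A good event:} Let $m'=\frac1N\sum_j\eta_jg_j^2$ and
$$
\G=\{m\le\E m+1,\ m'\le\E m'+1\}.
$$
The variables $\eta_jg_j^2$ are square integrable, since $b_j$ has Gaussian tails and is independent of $V^j_0$. Hence $\Var m+\Var m'\le C/N$ and $\PP(\G^c)\le C/N$.

Put $\theta_j=\eta_jg_j\1_{\eta_j\le\sqrt N}$ and $\Theta=\frac1N\sum_j\theta_j\rho_j$. On $\G$, inserting \eqref{eq:fine} in the definition of $U$ gives $U(t)\le\Theta+C\zeta+C\int_0^tU$. Thus $U\le C(\Theta+\zeta)$. We use \eqref{eq:fine} again on $\G$, and \eqref{eq:crude} on $\G^c$, to obtain
\begin{equation}\label{eq:four}
\frac1N\sum_iu_i(T)^2\le C\Big(\frac1N\sum_ig_i^2\rho_i^2+\Theta^2+\zeta^2+(m')^2\1_{\G^c}\Big).
\end{equation}

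\medskip
{\it Step 3.- Expectations:} We check that each term in \eqref{eq:four} has mean $O(1/N)$. First,
\begin{gather*}
\E[(m')^2\1_{\G^c}]\le2(\E m')^2\,\PP(\G^c)+2\Var m'\le\frac CN,\\
\E\zeta^2\le\frac{\E\eta_1^2}N+\big(\E[\eta_1\1_{\eta_1>\sqrt N}]\big)^2\le\frac{\E\eta_1^2+(\E\eta_1^2)^2}N .
\end{gather*}
Next, let $\mathcal F$ be generated by $Z^1_0,B^1,Z^2_0,B^2$. Each term $H(\Z^1_t-\Z^j_t)-H*f_t(\Z^1_t)$ is bounded by $C(\eta_1+\eta_j)$. Given $\mathcal F$, those with $j\ge3$ are independent and centered. Therefore
\begin{equation}\label{eq:cond}
\E[\rho_1^2\mid\mathcal F]\le C\Big(\frac{\eta_1^2}N+\frac{\eta_2^2}{N^2}\Big),
\end{equation}
and symmetrically for $\rho_2$. This gives $\E[g_1^2\rho_1^2]\le C/N$, and so
$$
\E[\theta_1^2\rho_1^2]\le N\,\E[g_1^2\rho_1^2]\le C .
$$
Where $\theta_1\theta_2\ne0$ we have $1\le\eta_1,\eta_2\le\sqrt N$. There \eqref{eq:cond} and the Cauchy--Schwarz inequality give $\E[\rho_1\rho_2\mid\mathcal F]\le C\eta_1\eta_2/N$. It follows that
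$$
\E\Theta^2\le\frac1N\E[\theta_1^2\rho_1^2]+\E[\theta_1\theta_2\rho_1\rho_2]\le\frac CN+\frac CN\big(\E[\eta_1^2g_1]\big)^2\le\frac CN .
$$
By exchangeability $\E u_1(T)^2\le C/N$. Since $\sup_t|X^1_t-\X^1_t|\le Tu_1(T)$, this proves the rate.

\medskip
{\it Step 4.- Uniqueness:} Any solution of \eqref{eq:nl} with bounded first velocity moment is a function of $(Z_0,B)$, because its drift is locally Lipschitz. Its independent copies can thus be built from the data $(Z^i_0,B^i)$, and the estimate above applies to it. Two such solutions are both the $L^2$ limit of $Z^1$ as $N\to\infty$, so they coincide.
\end{proof}

\end{document}
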